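\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sing}{sing}

\title{Principal geodesics of warped distributions\\ in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

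\begin{document}
\maketitle

\begin{abstract}
We study exact geodesic principal component analysis (PCA) of distributions on $\R^d$ obtained from a template by small random gradient deformations, which need not be admissible. In Wasserstein distance, the principal geodesic agrees with tangent PCA up to a second-order error. Yet, unless an explicit commutator vanishes, it leaves the space of densities: a fixed fraction of the mass becomes singular, however smooth the observations and however small the deformations. We also show that, for almost every sample of at least three centered Gaussian measures in dimension $d\ge2$, no geodesic of nondegenerate Gaussians is principal. This answers a question of Vesseron, Cazelles, Le Brigant and Klein. In contrast, for small smooth deformations, the best geodesic through the barycenter is unique and regular, and its empirical version satisfies a central limit theorem.
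\end{abstract}

\section{Introduction}

After the mean of a sample has been found, the next task is to describe how the sample varies. When the observations are distributions that differ by deformations, the Wasserstein barycenter \cite{AC} is the natural mean. The natural counterpart of the first principal axis is then the geodesic that minimizes the mean squared distance to the observations. This notion comes from shape analysis \cite{HHM}. It was brought to the Wasserstein space by Boissard, Le Gouic and Loubes \cite{BLL}, who computed it under two restrictions. The geodesic had to pass through the barycenter, and all the maps involved had to form an \emph{admissible} family, which makes the geometry flat.
\vskip .1in
Later work has followed two routes. The first replaces the problem by ordinary PCA in a tangent space \cite{Wang}. Convergence rates for this \emph{tangent PCA} are given in \cite{XZKC}, and bounds on the linearization error in \cite{HMST}. The second route keeps the geodesic criterion. On the real line, where all increasing maps are admissible, existence and consistency are proved in \cite{BGKL}, and the two methods are compared in \cite{Caz}. In higher dimension the work has been mainly algorithmic. Seguy and Cuturi \cite{SC} use generalized geodesics built on the barycenter. Vesseron, Cazelles, Le Brigant and Klein \cite{VCLK} treat the exact problem, with no prescribed base point, among Gaussian measures and among densities. They prove that the principal geodesic of Gaussian data is Gaussian when $d=1$, and leave the case $d\ge2$ open. To our knowledge, no result on the regularity or the limit distribution of exact principal geodesics was available outside the flat case.
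\vskip .1in
We consider observations $\mu_j=(\id+\eps\nabla F_j)_\#\mu$, where $\mu$ is a template, the $F_j$ are random potentials and $\eps$ is small. The two versions of the problem turn out to behave in opposite ways.

When the base point is free, the principal geodesic lies within $O(\eps^2)$ of the curve given by tangent PCA, but it is in general \emph{singular}. Its endpoints put on Lebesgue-null sets a mass that does not tend to zero with $\eps$ (Theorem~\ref{th:sing}). The problem posed among densities then has no solution. For typical samples from a linear model, this happens exactly when the model is not admissible (Theorem~\ref{th:dich}). The same mechanism gives a negative answer to the question of \cite{VCLK}, with no smallness assumption (Theorem~\ref{th:gauss}).

When the geodesic must pass through the barycenter, admissibility is not needed. The minimizer is unique and regular, and it is estimated from $J$ observations at the rate $J^{-1/2}$ in every dimension, with a Gaussian limit (Theorem~\ref{th:root}).
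\vskip .1in
Section~\ref{s:gen} contains the definitions and a general optimality condition. Section~\ref{s:def} treats free principal geodesics in the deformation model, and Section~\ref{s:root} those through the barycenter. Gaussian samples and geodesic regression are discussed in Section~\ref{s:app}. The longer proofs are in the Appendix.

\section{Principal geodesics: definitions and general results}\label{s:gen}

Let $\Pro_2(\R^d)$ be the set of probability measures with a finite second moment, endowed with the Wasserstein distance $W_2$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable, and $\sing(\nu)$ for the mass of the singular part of $\nu$ with respect to Lebesgue measure.

We use the following standard facts \cite{Vil}. A square integrable pair $(X,Y)$ is an optimal coupling if and only if $Y\in\partial\Phi(X)$ a.s.\ for some proper lower semicontinuous convex function $\Phi$. If $X$ has a density, then $Y=\nabla\Phi(X)$. The geodesics $(\gamma_s)_{a\le s\le b}$ are the curves of the form
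\[
\gamma_s=\text{law of }X_s,\qquad X_s=B+sV,
\]
where $(X_a,X_b)$ is an optimal coupling. Every pair $(X_s,X_{s'})$ is then optimal.

\begin{definition}
Let $\bnu$ be a random measure with values in a bounded subset of $\Pro_2(\R^d)$, not a.s.\ constant. A \emph{principal geodesic} is a geodesic that minimizes
\[
\Ri(\gamma)=\E\min_sW_2^2(\bnu,\gamma_s).
\]
A \emph{rooted principal geodesic} minimizes $\Ri$ among the geodesics that pass through a barycenter, that is, a minimizer of $\nu\mapsto\E W_2^2(\bnu,\nu)$. A measurable choice $t=t(\bnu)$ of a minimizing time is a \emph{score}, and $\gamma_t$ is the \emph{projection} of $\bnu$.
\end{definition}

A finite sample corresponds to $\bnu$ uniform on $\mu_1,\dots,\mu_J$. A minimizer can be reparametrized, or prolonged beyond the projections, without changing $\Ri$. We therefore call it \emph{unique} when its projections are a.s.\ unique.

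\begin{prop}\label{p:exist}
Principal geodesics exist, and their projections are not a.s.\ constant. The infimum of $\Ri$ over geodesics made of absolutely continuous measures equals $\min\Ri$.
\end{prop}

\begin{proof}
Take a minimizing sequence and discard the parts that lie beyond the projections. The endpoints are then bounded in $\Pro_2(\R^d)$, so their optimal couplings have a weak limit point. This limit is cyclically monotone, hence optimal. It defines a minimizer, by lower semicontinuity of $W_2$ and Fatou's lemma.

If the projection were a.s.\ equal to $\nu_0$, a geodesic from $\nu_0$ to another point of the support of the law of $\bnu$ would do strictly better.

Finally, the optimal coupling between two interior points of a geodesic is unique. If these points are approximated by densities, the corresponding geodesics are made of densities and converge uniformly, by stability of optimal couplings. This gives the last claim.
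\end{proof}

We always \emph{normalize} a principal geodesic so that $\E t=0$, $\E t^2=1$, and $[a,b]$ is the smallest closed interval containing $t$ a.s. For a finite sample, $\gamma_a$ and $\gamma_b$ are thus the projections of two of the observations.

Take $(B,V)$ independent of $\bnu$. Choose $Z$ so that, given $\bnu$, the pair $(X_t,Z)$ is an optimal coupling of $\gamma_t$ and $\bnu$. Define
\begin{equation}\label{eq:g}
g=(g_0,g_1)=\big(\E[Z-X_t\mid B,V],\ \E[t(Z-X_t)\mid B,V]\big).
\end{equation}
The equality $g=0$ means that the trajectory $s\mapsto B+sV$ of a particle is the least squares line of the points to which it is matched. It is an analogue of the self-consistency of principal curves \cite{HS}. Since the trajectories are constrained to form an optimal coupling, one would not expect it to hold. The next result shows that it can fail only on singular mass.

\begin{theorem}\label{th:local}
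For every principal geodesic there are Lebesgue-null Borel sets $N_a,N_b$ such that $g=0$ a.s.\ on the event $\{X_a\notin N_a,\ X_b\notin N_b\}$. In particular,
\[
\sing(\gamma_a)+\sing(\gamma_b)\ge\pr(g\ne0).
\]
\end{theorem}

The proof collapses a ball of radius $\delta$ to a point. This costs $O(\delta^2)$ per unit mass, and leaves room to shift the trajectory of that point by an amount of order $\delta$ in any direction.

We will use the following duality estimates repeatedly. Estimates of this kind are known; see \cite{Gig,MBNW} for the stability of optimal maps and \cite{CMRS} for barycenters.

\begin{lemma}\label{l:dual}
Let $u:\R^d\to\R$ have a $\kappa$-Lipschitz gradient, with $\kappa\le1/2$. Let $(X,Z)$ and $(X^*,Z^*)$ be square integrable, with $Z$ and $Z^*$ equal in law. Set $e=Z-X-\nabla u(X)$ and $e^*=Z^*-X^*-\nabla u(X^*)$. Then
\begin{equation}\label{eq:dual}
\|Z-X\|^2-\|Z^*-X^*\|^2\ge\frac{\|e\|^2}{1+\kappa}-\frac{\|e^*\|^2}{1-\kappa}-2\E[u(X)-u(X^*)].
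\end{equation}
If $(X,Z)$ is an optimal coupling of $\nu$ and $\nu'$, then
\begin{equation}\label{eq:stab}
\|e\|^2\le\frac{1+\kappa}{1-\kappa}\,W_2^2\big((\id+\nabla u)_\#\nu,\nu'\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $y\mapsto|z-y|^2+2u(y)$ is $2(1-\kappa)$-strongly convex and has a $2(1+\kappa)$-Lipschitz gradient. Its excess over its minimum therefore lies between $|z-y-\nabla u(y)|^2/(1+\kappa)$ and $|z-y-\nabla u(y)|^2/(1-\kappa)$. The minimum depends only on $z$, which gives \eqref{eq:dual}. For \eqref{eq:stab}, take $X^*\sim\nu$ and $Z^*\sim\nu'$ such that $(X^*+\nabla u(X^*),Z^*)$ is optimal. The left side of \eqref{eq:dual} is then nonpositive and the last term vanishes.
\end{proof}

\section{Principal geodesics of a warped template}\label{s:def}

\subsection{The model and its tangent approximation}

Let the template $\mu\in\Pro_2(\R^d)$ have a density $\rho$ that is continuous and positive on an open set $U$ and zero elsewhere. Let $F$ be a random element of $C^2(\R^d)$ with $F(0)=0$ and $|\nabla F(0)|+\|D^2F\|_\infty\le M$ a.s. We observe
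\[
\bnu=\mu_F=(\id+\eps\nabla F)_\#\mu .
\]
Put $m=\E F$. We do not require $m=0$, so finite samples are included. Let $K$ be the covariance operator of $\nabla F$ in $L^2(\mu;\R^d)$, whose scalar product and norm are written $\ip{\cdot}{\cdot}_\mu$ and $\|\cdot\|_\mu$. We assume that the two largest eigenvalues of $K$ satisfy $\lambda_1>\lambda_2$. With $v_1$ a leading unit eigenvector, set
\[
\xi=\lambda_1^{-1/2}\ip{\nabla F-\nabla m}{v_1}_\mu,\qquad\phi=\E[\xi F].
\]
Then $\nabla\phi=\sqrt{\lambda_1}\,v_1$. Tangent PCA at $\mu$ returns the score $\xi$ and the curve
\[
\bar\gamma_s=(\id+\eps\nabla m+\eps s\nabla\phi)_\#\mu .
\]
Throughout, $c$ and $C$ are positive constants that do not depend on $\eps$.

\begin{theorem}\label{th:tan}
For $\eps$ small enough, $\min\Ri=\eps^2(\tr K-\lambda_1)+O(\eps^4)$. Every principal geodesic, suitably oriented, satisfies
\[
|t|\le C,\qquad\|t-\xi\|\le C\eps,\qquad\sup_{a\le s\le b}W_2(\gamma_s,\bar\gamma_s)\le C\eps^2 .
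\]
\end{theorem}

The proof rests on an estimate for fixed scores. Let $t$ be any function of $F$ with $\E t=0$, $\E t^2=1$ and $|t|\le\tau$. Put
\[
\phi_t=\E[tF],\qquad\psi=F-m-t\phi_t,\qquad Q(t)=\E\|\nabla\psi\|_\mu^2=\tr K-\|\nabla\phi_t\|_\mu^2,
\]
so that $\E\psi=\E[t\psi]=0$. For $x\sim\mu$ independent of $F$, put
\[
B^*=x+\eps\nabla m(x),\quad V^*=\eps\nabla\phi_t(B^*),\quad X^*_s=B^*+sV^*,\quad Z^*=x+\eps\nabla F(x).
\]
Let $\gamma^*_s$ be the law of $X_s^*$, and let $\Ri^*(t)=\|Z^*-X^*_t\|^2$.

\begin{prop}\label{p:reg}
For $\eps$ small enough, $\gamma^*$ is a geodesic on $[-\tau,\tau]$ and $\Ri^*(t)=\eps^2Q(t)+O(\eps^4)$. Let $\gamma$ be a geodesic with $\E W_2^2(\mu_F,\gamma_t)\le\Ri^*(t)$, and let $B,V,Z$ be as in Section~\ref{s:gen}. Then $\E W_2^2(\mu_F,\gamma_t)\ge\Ri^*(t)-C\eps^4$, and $x$ can be coupled with $(B,V)$, independently of $F$, so that
\begin{equation}\label{eq:close}
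\|B-B^*\|+\|V-V^*\|+\|Z-X_t-\eps\nabla\psi(X_t)\|\le C\eps^2 .
\end{equation}
The constants depend on $t$ only through $\tau$.
\end{prop}

\subsection{Loss of absolute continuity}

The measures $\bar\gamma_s$ have densities, and so do the observations. Both tend to $\mu$ in total variation as $\eps\to0$. Our main result is that the principal geodesic has neither property. Define
\[
h=\E[\xi^2(F-m)],\qquad\mathcal C=D^2h\,D^2\phi-D^2\phi\,D^2h .
\]

\begin{theorem}\label{th:sing}
Assume that $\mathcal C$ does not vanish identically on $U$.
\begin{enumerate}
\item There is $c>0$ such that, for all small $\eps$, every principal geodesic satisfies
\[
\sing(\gamma_a)+\sing(\gamma_b)\ge c .
\]
Hence $\Ri$ has no minimizer among geodesics made of absolutely continuous measures.
\item For every $\ell>0$ there is $c_\ell>0$ such that, for all small $\eps$ and every principal geodesic, each subinterval of $[a,b]$ of length $\ell$ contains a time $s$ with $\|\gamma_s-\mu\|_{TV}\ge c_\ell$.
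\end{enumerate}
\end{theorem}

\begin{remark}
Most geodesics degenerate if they are prolonged far enough. This is not the cause here. The curve $\bar\gamma$ stays regular for $|s|\le c/\eps$, whereas $[a,b]$ remains bounded. We do not know whether the measures $\gamma_s$ with $a<s<b$ also have a singular part.
\end{remark}

\subsection{The role of admissibility}

In \cite{BLL}, a family of bijections containing the identity is called admissible when every $T_i\circ T_j^{-1}$ is the gradient of a convex function. Let $\mathcal V\neq\{0\}$ be a finite-dimensional space of $C^2$ functions that vanish at the origin and have bounded Hessians. For $f_j\in\mathcal V$ and small $\eps$, the maps $T_j=\id+\eps\nabla f_j$ have this property exactly when the Jacobians of the $T_i\circ T_j^{-1}$ are symmetric, that is, when the Hessians of the $f_j$ commute. We therefore call $\mathcal V$ \emph{admissible} if $D^2f$ and $D^2f'$ commute at every point, for all $f,f'\in\mathcal V$.

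\begin{theorem}\label{th:dich}
Let $U=\R^d$ and $J\ge3$. For Lebesgue-almost every $(f_1,\dots,f_J)\in\mathcal V^J$ and all small enough $\eps$, the following holds for the sample $\mu_j=(\id+\eps\nabla f_j)_\#\mu$.
\begin{enumerate}
\item If $\mathcal V$ is admissible, the principal geodesic is unique. It equals $\bar\gamma$, with score $\xi$.
\item If $\mathcal V$ is not admissible, the conclusions of Theorem~\ref{th:sing} hold.
\end{enumerate}
\end{theorem}

In the admissible case, the curve that \cite{BLL} obtains by optimizing over admissible directions at the barycenter is thus optimal among all geodesics. In every other model, the projection of at least one observation has no density.

\section{Estimation of the rooted principal geodesic}\label{s:root}

The competitor used for Theorem~\ref{th:local} modifies every measure along the geodesic, so it is ruled out once a base point is prescribed. We now show that the problem then becomes regular.

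In this section, $d\ge 2$, the set $U$ is bounded and convex with $C^\infty$ boundary, and $\rho$ is $C^\infty$ and positive on $\overline U$. The potential $F$ is $C^\infty$, and its derivatives of each order at least two are bounded by a deterministic constant. We still assume $\lambda_1>\lambda_2$. Write $H^k$ for the Sobolev space $H^k(U;\R^d)$. Rooted geodesics are parametrized so that $\gamma_0$ is the barycenter and $\E t^2=1$.

\begin{theorem}\label{th:root}
Fix an integer $k>d/2+1$. There are $\eps_0,\tau>0$ such that the following holds for every $0<\eps\le\eps_0$.
\begin{enumerate}
\item The barycenter and the rooted principal geodesic of $\mu_F$ are unique. The latter is $\gamma_s=(B+sV)_\#\mu$, $|s|\le\tau$, for maps $B,V$ with
\[
\|B-\id-\eps\nabla m\|_{H^k}+\|V-\eps\nabla\phi\|_{H^k}\le C\eps^2 .
\]
In particular, each $\gamma_s$ is the image of $\mu$ by a diffeomorphism of class $H^k$.
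\item Let $\mu_1,\dots,\mu_J$ be independent copies of $\mu_F$, and let $0<y\le1$. With probability at least $1-Ce^{-cJy^2}$, their rooted principal geodesic is unique, has the form $\hat\gamma_s=(\hat B+s\hat V)_\#\mu$, and satisfies
\[
\|\hat B-B\|_{H^k}+\|\hat V-V\|_{H^k}+\sup_{|s|\le\tau}W_2(\hat\gamma_s,\gamma_s)\le\eps y .
\]
\item As $J\to\infty$ with $\eps$ fixed, $\sqrt J(\hat B-B,\hat V-V)$ converges in law in $H^k\times H^k$ to a centered Gaussian element.
\end{enumerate}
\end{theorem}

The minimization is over all geodesics through the barycenter, without any smoothness constraint or penalty. When $\mathcal C\ne0$, Theorems~\ref{th:sing} and~\ref{th:root} together show that, for small $\eps$, no free principal geodesic passes through the barycenter.

\section{Statistical applications}\label{s:app}

\subsection{Gaussian samples}

Geodesics between Gaussian measures are Gaussian, and so are their barycenters \cite{AC}. It is asked in \cite{VCLK} whether the same holds for principal geodesics. Consider
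\[
A_1=-A_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mu_j=\mathcal N\big(0,(I+\eps A_j)^2\big).
\]
This is our model with $\mu=\mathcal N(0,I)$ and $f_j(x)=\frac12x\cdot A_jx$. We have $\lambda_1=4/3$, $\lambda_2=4/9$, $\xi=\sqrt{3/2}\,(1,0,-1)$, $D^2\phi=\sqrt{2/3}\,A_1$ and $D^2h=-A_2/3$. Hence $\mathcal C\neq0$. For small $\eps$, one of the projections is close to $\mathcal N(0,I)$ and has a singular part, so it is not Gaussian. The next result needs no smallness assumption.

\begin{theorem}\label{th:gauss}
Let $d\ge2$ and $J\ge3$. For Lebesgue-almost every $J$-tuple of positive definite matrices $(\Sigma_1,\dots,\Sigma_J)$, no principal geodesic of the sample $\mathcal N(0,\Sigma_j)$ consists of nondegenerate Gaussian measures.
\end{theorem}

For such samples, Proposition~\ref{p:exist} shows that every geodesic of nondegenerate Gaussians is strictly improved by some geodesic of densities.

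\subsection{Geodesic regression}

Suppose that $t$ is a bounded, standardized covariate, and that we minimize $\E W_2^2(\mu_F,\gamma_t)$ over geodesics. The proofs of Theorem~\ref{th:local} and Proposition~\ref{p:reg} use optimality only for fixed $t$, and they apply after conditioning on $(F,t)$. The two bounds of Theorem~\ref{th:sing} therefore hold for regression geodesics, with $t$ in place of $\xi$ and no assumption on the eigenvalues. This contrasts with the multimarginal relaxation of \cite{KRG}, where the endpoints need not be optimally coupled and Gaussian data admit a Gaussian solution.

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Write $P=(B,V)$, $X=X_a$ and $Y=X_b$. Then $P=\Lambda(X,Y)$ for an invertible linear map $\Lambda$. Let $(X',Y')$ be an optimal coupling that is a function of $(X,Y)$, and put $P'=(B',V')=\Lambda(X',Y')$. Minimality gives $\|Z-B'-tV'\|\ge\|Z-X_t\|$. Since $t$ is standardized and independent of $P$, this reads
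\begin{equation}\label{eq:var}
2\,\E[g\cdot(P'-P)]\le\|P'-P\|^2 .
\end{equation}

Let $\Phi$ be convex with $Y\in\partial\Phi(X)$ a.s. By Alexandrov's theorem \cite[Theorem~14.25]{Vil}, outside a null set, every point $x_0$ of the domain of $\Phi$ is interior to it and satisfies
\begin{equation}\label{eq:alex}
\partial\Phi(x)=y_0+H(x-x_0)+o(|x-x_0|),\qquad y_0=\nabla\Phi(x_0),
\end{equation}
for some symmetric $H\ge0$. Let $N_a$ be a null Borel set that contains the exceptional points and carries the singular part of $\gamma_a$. Let $N_b$ be a null Borel set that contains the exceptional points of the Legendre transform $\Phi^*$.

On $\{X\notin N_a\}$ we can write $g=G(X)$. Let $p$ be the density of the absolutely continuous part of $\gamma_a$. By the differentiation theorem for measures, almost every $x_0$ with $p(x_0)>0$ satisfies
\begin{equation}\label{eq:leb}
\int_{|x-x_0|<\delta}\big(|p-p(x_0)|+|G-G(x_0)|\,p\big)+\E\big[1+|g|\,;\,X\in N_a,\ |X-x_0|<\delta\big]=o(\delta^d).
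\end{equation}
Fix such a point $x_0$, at which \eqref{eq:alex} holds and $y_0\notin N_b$. It suffices to show that $G(x_0)=0$.

The map $\partial\Phi^*$ inverts $\partial\Phi$ and has an expansion like \eqref{eq:alex} at $y_0$, so $H$ is invertible. Thus there are $\alpha,\beta>0$ such that, near $x_0$,
\[
\alpha|x-x_0|^2\le\Phi(x)-\Phi(x_0)-y_0\cdot(x-x_0)\le\beta|x-x_0|^2 .
\]
Fix $\theta>0$ with $\theta<\alpha/2$ and $(1+\beta)\theta^2<\alpha/2$. For $|q|,|q'|\le\theta$ and small $\delta$, consider the affine function
\[
l(x)=\Phi(x_0)+(y_0+\delta q')\cdot(x-x_0)+\tfrac12\alpha\delta^2 .
\]
We have $l>\Phi$ at $x_0$ and at $x_0+\delta q$, and $l<\Phi$ on the sphere $|x-x_0|=\delta$. By convexity, $l<\Phi$ whenever $|x-x_0|\ge\delta$. Hence the convex function $\max(\Phi,l)$ keeps all the subgradients of $\Phi$ at these points, and has the subgradient $y_0+\delta q'$ at $x_0+\delta q$.

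Set $(X',Y')=(x_0+\delta q,y_0+\delta q')$ on $E_\delta=\{|X-x_0|<\delta\}$, and $(X',Y')=(X,Y)$ elsewhere. We have just shown that this coupling is optimal. By \eqref{eq:alex}, on $E_\delta$,
\[
P'-P=\delta\Lambda(q,q')-\Lambda\big(X-x_0,H(X-x_0)\big)+o(\delta).
\]
By \eqref{eq:leb}, $\pr(E_\delta)$ is of order $\delta^d$ and $\E[X-x_0;E_\delta]=o(\delta^{d+1})$. Moreover, replacing $g$ by $G(x_0)$ in \eqref{eq:var} causes an error $o(\delta^{d+1})$. The right side of \eqref{eq:var} is $O(\delta^{d+2})$. Dividing by $\delta\,\pr(E_\delta)$ and letting $\delta\to0$, we get $G(x_0)\cdot\Lambda(q,q')\le0$. This holds for all small $q,q'$, so $G(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg}]
Let $S_s=\id+s\eps\nabla\phi_t$. For $|s|,|s'|\le\tau$, the Jacobian of $S_{s'}\circ S_s^{-1}$ is symmetric and equal to $I+O(\eps)$. This map is therefore the gradient of a convex function, and $\gamma^*$ is a geodesic. Next,
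\[
Z^*-X^*_t=\eps\nabla\psi(x)+\eps t\big(\nabla\phi_t(x)-\nabla\phi_t(B^*)\big).
\]
The last term has norm $O(\eps^2)$ and is orthogonal to the first, because $\E[t\psi]=0$. This gives the expansion of $\Ri^*(t)$. It also shows that $e^*=Z^*-X_t^*-\eps\nabla\psi(X_t^*)$ satisfies $\|e^*\|\le C\eps^2$.

Put $e=Z-X_t-\eps\nabla\psi(X_t)$, $\delta=\|e\|+\|e^*\|$ and $\omega(s)=W_2(\gamma_s,\gamma^*_s)$. Given $F$, the map $\id+\eps\nabla\psi$ sends $X_t$ to $Z-e$ and $X^*_t$ to $Z^*-e^*$. Its inverse is $2$-Lipschitz, and $Z,Z^*$ have the same conditional law. Hence $\|\omega(t)\|\le2\delta$.

We now control $\eta=V-\eps\nabla\phi_t(B)$. Applying \eqref{eq:stab} to the optimal pair $(X_s,X_{s'})$ gives
\[
\|X_{s'}-S_{s'}\circ S_s^{-1}(X_s)\|\le C\big(\omega(s)+\omega(s')\big).
\]
Let $y=S_s^{-1}(X_s)$ and $\eta'=V-\eps\nabla\phi_t(y)$. Then $X_{s'}-S_{s'}(y)=(s'-s)\eta'$ and $y-B=s\eta'$. The second identity gives $|\eta|\le2|\eta'|$. Thus
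\[
|s-s'|\,\|\eta\|\le C\big(\omega(s)+\omega(s')\big).
\]
Squaring and averaging over two independent copies of $t$, we obtain $\|\eta\|\le C\delta$. Since $S_s(B)=X_s-s\eta$, we also have $\omega(0)\le2(\omega(s)+\tau\|\eta\|)$, and so $\omega(0)\le C\delta$. Couple $B^*$ optimally with $B$. Then $P=(B,V)$ and $P^*=(B^*,V^*)$ satisfy $\|P-P^*\|\le C\delta$.

The function $\Psi(y,v)=\E\psi(y+tv)$ on $\R^{2d}$ has a bounded Hessian. Apply \eqref{eq:dual} with $u=\eps\psi$, conditionally on $F$, and average. By independence, $\E[u(X_t)-u(X_t^*)]=\eps\,\E[\Psi(P)-\Psi(P^*)]$. Taylor's formula then gives
\begin{equation}\label{eq:key}
0\ge\E W_2^2(\mu_F,\gamma_t)-\Ri^*(t)\ge\tfrac12\|e\|^2-2\|e^*\|^2-C\eps\big(\|\nabla\Psi(P^*)\|\,\delta+\delta^2\big).
\end{equation}
Since $\E\psi=\E[t\psi]=0$, we have $\nabla\Psi(y,0)=0$ for all $y$. Hence $\|\nabla\Psi(P^*)\|\le C\|V^*\|\le C\eps$. For small $\eps$, \eqref{eq:key} forces $\delta\le C\eps^2$, and both claims follow.
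\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tan}]
The geodesic $\gamma^*$ built from $\xi$ gives
\[
\min\Ri\le\Ri^*(\xi)\le\eps^2(\tr K-\lambda_1)+C\eps^4 .
\]
On the other hand, \eqref{eq:dual} with $u=\eps(F-m)$ and $X^*=B^*$ gives, for every $\nu\in\Pro_2(\R^d)$,
\[
\E W_2^2(\mu_F,\nu)\ge\eps^2\tr K-C\eps^4 .
\]
Let $\gamma$ be a normalized principal geodesic. Take $\nu=\gamma_0$ and note that $W_2(\gamma_t,\gamma_0)=|t|\,\|V\|$. The triangle inequality and the two bounds above give $\|V\|\ge c\eps$.

All the observations lie within $C\eps$ of $\mu$. So does some point of $\gamma$, and hence so do all the projections. Thus $(b-a)\|V\|\le C\eps$, and $|t|\le\tau$ for a constant $\tau$.

Since $\Ri(\gamma)\le\Ri^*(t)$, Proposition~\ref{p:reg} applies and gives $\Ri(\gamma)=\eps^2Q(t)+O(\eps^4)$. Orient $\gamma$ so that $\E[t\xi]\ge0$. The singular value decomposition of the map $t\mapsto\nabla\phi_t$ yields
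\begin{equation}\label{eq:gap}
Q(t)-Q(\xi)\ge(\lambda_1-\lambda_2)\big(1-\E[t\xi]^2\big)\ge\tfrac12(\lambda_1-\lambda_2)\|t-\xi\|^2 .
\end{equation}
Together with $\Ri(\gamma)\le\Ri^*(\xi)$, this gives the value of $\min\Ri$ and the bound $\|t-\xi\|\le C\eps$. It follows that $|\nabla(\phi_t-\phi)(0)|+\|D^2(\phi_t-\phi)\|_\infty\le C\eps$. By \eqref{eq:close},
\begin{equation}\label{eq:BV}
\|B-x-\eps\nabla m(x)\|+\|V-\eps\nabla\phi(x)\|\le C\eps^2,
\end{equation}
which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sing}]
We keep the notation of the last two proofs. Limits are taken along any sequence of principal geodesics with $\eps\to0$. We have $Z-X_t=\eps\nabla\psi(X_t)+e$ with $\|e\|\le C\eps^2$. Hence $g=\eps\nabla\Psi(P)+\E[(e,te)\mid P]$. Since $|\nabla\Psi(P)|\le C|V|$,
\begin{equation}\label{eq:gup}
\|g\|\le C\eps^2 .
\end{equation}
We obtain a lower bound of the same order by testing $g_1$ against a divergence-free field.

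\emph{Step 1: the test field.} Let $\tilde h=h-\E[\xi^3]\phi$ and $\zeta=D^2\tilde h\,\nabla\phi$. In the sense of distributions, $\partial_j\zeta_i-\partial_i\zeta_j=\mathcal C_{ij}$. Indeed, the third derivatives cancel for smooth functions, and the general case follows by mollification. Since $\mathcal C\ne0$ in $U$, there is a field $\sigma\in C_c^\infty(U;\R^d)$ with $\operatorname{div}\sigma=0$ and $\int\zeta\cdot\sigma\,dx=1$. The field $w=\sigma/\rho$, extended by zero, is continuous and compactly supported. By \eqref{eq:g},
\begin{equation}\label{eq:split}
\E[g_1\cdot w(B)]=\eps\,\E[t\,\nabla\psi(B+tV)\cdot w(B)]+\E[t\,e\cdot w(B)].
\end{equation}

\emph{Step 2: the first term.} By independence, $\E[t\nabla\psi(B)\cdot w(B)]=0$. The first term of \eqref{eq:split} is therefore
\[
\eps^2\int_0^1\E\Big[t^2\,w(B)\cdot D^2\psi(B+\theta tV)\frac V\eps\Big]d\theta .
\]
By Theorem~\ref{th:tan} and \eqref{eq:BV}, the differences $t-\xi$, $B-x$ and $V/\eps-\nabla\phi(x)$ tend to zero in $L^2$. The law of $(F,x)$ is fixed and $D^2F$ is continuous. Hence $D^2\psi(B+\theta tV)-D^2(F-m-\xi\phi)(x)$ tends to zero in probability. All the factors except $V/\eps$ are bounded, so the integral tends to $\int w\cdot\zeta\,d\mu=1$.

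\emph{Step 3: the second term.} Fix $F$, and let $T=\id+\eps\nabla F$, a $C^1$ diffeomorphism. The variable $Z$ has a density that is positive on $T(U)$. So $X_t$ is the gradient at $Z$ of a convex function that is finite on $T(U)$. The map $(\id+\eps\nabla\psi)^{-1}$ is also a gradient. Therefore
\[
\tilde e:=(\id+\eps\nabla\psi)^{-1}(Z)-X_t=\nabla q(Z)
\]
for a locally Lipschitz function $q$ on $T(U)$. Moreover, $|e-\tilde e|\le C\eps|e|$. Given $F$, the variable $x'=T^{-1}(Z)$ has law $\mu$. Thus
\[
\E[\tilde e\cdot DT(x')w(x')\mid F]=\int\nabla(q\circ T)\cdot\sigma\,dx=0 .
\]
Since $DT=I+O(\eps)$, it follows that
\[
|\E[t\,e\cdot w(B)]|\le C\|e\|\big(\eps+\|w(B)-w(x')\|\big).
\]
This is $o(\eps^2)$, because $\|B-x'\|\le C\eps$ and $w$ is bounded and uniformly continuous.

\emph{Step 4: the singular mass.} For small $\eps$, Steps 2 and 3 give
\[
\tfrac12\eps^2\le\E[g_1\cdot w(B)]\le\|w\|_\infty\,\|g\|\,\pr(g\ne0)^{1/2}.
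\]
By \eqref{eq:gup}, $\pr(g\ne0)\ge c$. The first assertion now follows from Theorem~\ref{th:local} and Proposition~\ref{p:exist}.

\emph{Step 5: interior times.} Since $a<0<b$, we can write $B=(1-\lambda)X_a+\lambda X_b$ with $0<\lambda<1$. If $X_b\in\partial\Phi(X_a)$, then $X_a$ is the gradient at $B$ of the Legendre transform of $\frac{1-\lambda}2|\cdot|^2+\lambda\Phi$. Hence $V=\nabla\varphi(B)$, where $\nabla\varphi$ is Lipschitz on $\R^d$ and $I+sD^2\varphi\ge0$ for $a\le s\le b$. For $a<s<b$, the map $\id+s\nabla\varphi$ is bi-Lipschitz.

Let $p_s$ be the density of the absolutely continuous part of $\gamma_s$. Let $E$ be the event that $B$ avoids a fixed null set carrying the singular part of $\gamma_0$. For $a<s<b$ we have $\pr(E)=1-\sing(\gamma_s)$ and, a.s.\ on $E$,
\[
p_s(X_s)\det\big(I+sD^2\varphi(B)\big)=p_0(B).
\]
By Theorem~\ref{th:local} and the area formula, a.s.\ on $E\cap\{g\ne0\}$ the determinant vanishes at $s=a$ or at $s=b$. Its logarithm then has second derivative at most $-(2\tau)^{-2}$ on $(a,b)$. For interior times $s_1<s_2<s_3$ spaced by $\ell/3$, we get on this event
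\begin{equation}\label{eq:three}
\log\frac{p_{s_1}(X_{s_1})\,p_{s_3}(X_{s_3})}{p_{s_2}(X_{s_2})^2}\ge\frac{\ell^2}{36\tau^2}.
\end{equation}
Suppose that the second assertion fails. Along some sequence $\eps\to0$, there are then three such times at which $\gamma_{s_i}\to\mu$ in total variation. This implies that $\pr(E)\to1$, and that $p_{s_i}(X_{s_i})/\rho(X_{s_i})\to1$ in probability. By \eqref{eq:BV} and the continuity of $\rho$ on $U$, also $\rho(X_{s_i})/\rho(x)\to1$ in probability. This contradicts \eqref{eq:three}, since $\pr(g\ne0)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dich}]
Give $\mathcal V$ the scalar product $\ip{\nabla f}{\nabla f'}_\mu$, and let $n=\dim\mathcal V$. The centered sample is a $(J-1)\times n$ matrix, so $\lambda_1>\lambda_2$ almost everywhere.

Suppose that $\mathcal V$ is admissible. Let $\gamma$ be a principal geodesic, whose score $t$ is bounded by Theorem~\ref{th:tan}. Since the Hessians commute, the fields
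\[
\nabla\phi_t\circ(\id+\eps\nabla m)^{-1},\qquad\nabla\psi\circ(\id+\eps\nabla m+\eps t\nabla\phi_t)^{-1}
\]
have bounded symmetric Jacobians. They are therefore the gradients of functions $\hat\phi$ and $\hat\psi$, which we take to vanish at the origin. Repeat the proof of Proposition~\ref{p:reg} with $\hat\phi,\hat\psi$ in place of $\phi_t,\psi$. Now $V^*=\eps\nabla\phi_t(x)$ and $\nabla\hat\psi(X_t^*)=\nabla\psi(x)$. Hence $\Ri^*(t)=\eps^2Q(t)$, $e^*=0$ and $\nabla\Psi(P^*)=0$. Inequality \eqref{eq:key} becomes $0\ge(\frac12-C\eps)\delta^2$. So $\gamma=\gamma^*$ and $\Ri(\gamma)=\eps^2Q(t)$. The same construction with $\xi$ gives $\min\Ri\le\eps^2Q(\xi)$. By \eqref{eq:gap}, $t=\xi$ and $\gamma=\bar\gamma$.

Suppose now that $\mathcal V$ is not admissible. Write $f_j=m+\xi_j\phi+\psi_j$. Here $m\in\mathcal V$, $\phi\in\mathcal V\setminus\{0\}$, the vector $\xi$ lies on a sphere of dimension $J-2$, and $(\psi_j)\in\{\mathbf 1,\xi\}^\perp\otimes\phi^\perp$. These parameters form a manifold of dimension $Jn$, and the sample is a smooth function of them. It is thus enough to prove that $\mathcal C\ne0$ for almost all parameters.

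For $\phi$ outside a proper subspace, the linear map $f\mapsto D^2f\,D^2\phi-D^2\phi\,D^2f$ is nonzero. It vanishes at $\phi$, so it is nonzero on $\phi^\perp$. Almost every $\xi$ takes at least three values, and then $(\psi_j)\mapsto\frac1J\sum_j\xi_j^2\psi_j$ maps onto $\phi^\perp$. The composition of these two maps sends $(\psi_j)$ to $\mathcal C$. It is linear and nonzero, so its kernel is a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:root}]
We construct a regular critical point, and then show that it is the global minimizer. Let $\Pi$ be the orthogonal projection of $L^2(\mu;\R^d)$ onto gradients. We use four classical facts, valid for every integer $k>d/2+1$.
\begin{itemize}
\item[(a)] By regularity for the Neumann problem, $\Pi$ is bounded on $H^k$. Its kernel $\mathcal K$ in $H^k$ consists of the fields $w$ tangent to $\partial U$ with $\operatorname{div}(\rho w)=0$.
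\item[(b)] The $H^k$ diffeomorphisms of $\overline U$ that preserve $\mu$ form a smooth Hilbert manifold, smoothly included in $H^k$, with tangent space $\mathcal K$ at the identity \cite{EM}.
\item[(c)] Every closed $2$-form of class $H^{k-1}$ on $U$ is the differential of a $1$-form of class $H^k$ \cite{CM}. By (a), $\operatorname{curl}w=\sum_idw_i\wedge dx_i$ is then an isomorphism from $\mathcal K$ onto these closed forms.
\item[(d)] Let $X,L\in C^1(\overline U;\R^d)$ with $\|DX-I\|_\infty\le1/2$, and suppose that the form $L\cdot dX$ is closed. Then $L=\nabla u\circ X$, where $\nabla u$ is $C\|L\|_{C^1}$-Lipschitz on $\R^d$.
\end{itemize}
For (d), write $L\cdot dX=dq$. Integration along segments gives
\[
|q(y)-q(x)-L(x)\cdot(X(y)-X(x))|\le C\|L\|_{C^1}|X(y)-X(x)|^2,
\]
so Whitney's extension theorem \cite[Chapter~VI]{St} applies on $X(\overline U)$.

\emph{Step 1: a differentiable logarithm.} For $S$ in the manifold of (b), $X\in H^k$, and $f$ of class $C^{k+4}$ on a closed ball around $\overline U$, consider the equation
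\[
\sum_id(S+\nabla f\circ S)_i\wedge dX_i=0 .
\]
Composition on the left by $\nabla f$ is a $C^2$ operation in $(S,f)$ with values in $H^k$, and $H^{k-1}$ is an algebra. So the left side is a $C^2$ map into the closed $2$-forms of class $H^{k-1}$. It vanishes at $(\id,\id,0)$, where its differential is $(w,v,f)\mapsto\operatorname{curl}(w-v)$. By (c), the implicit function theorem gives a $C^2$ solution $S(X,f)$ near $(\id,0)$, with differential $(v,f)\mapsto v-\Pi v$ at that point.

Put $L(X,f)=S+\nabla f\circ S-X$. Then $L\cdot dX$ is closed, and
\begin{equation}\label{eq:log}
(X+L)_\#\mu=(\id+\nabla f)_\#\mu,\qquad L(\id,0)=0,\qquad DL(\id,0)(v,f)=\nabla f-\Pi v .
\end{equation}
We shrink the neighbourhood so that $D^2L$ is bounded. By local uniqueness, the same construction in $H^{k+1}$ gives the restriction of $L$.

\emph{Step 2: an estimating equation.} Let $\theta=(\beta,v)$ range over a small ball centered at $\theta_0=(\nabla m,\nabla\phi)$ in $\mathcal H=\Pi H^{k+1}\times\Pi H^k$. Set
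\[
B=\id+\eps\beta,\qquad V=\eps(DB)^{-1}v,\qquad r_s=L(B+sV,\eps F).
\]
The matrix $DB$ is symmetric and of class $H^k$. Thus $V\in H^k$, and $V\cdot dB=\eps\,v\cdot dx$ is closed. By \eqref{eq:log}, for $s$ in a bounded interval,
\begin{equation}\label{eq:rs}
\eps^{-1}r_s=\nabla F-\beta-sv+O(\eps).
\end{equation}
This holds in $H^k$, uniformly in $F$, together with two derivatives in $(\theta,s)$. For $s=0$ it also holds in $H^{k+1}$.

Fix $\tau$ large. For small $\eps$, the equation $\ip{r_t}{V}_\mu=0$ has a unique solution $t=t(\theta,F)$ in $[-\tau,\tau]$. It equals $t_0+O(\eps)$, with two derivatives in $\theta$, where $t_0=\ip{\nabla F-\beta}{v}_\mu/\|v\|_\mu^2$. Define
\[
\mathcal Z_\eps(\theta,F)=\Big(\eps^{-1}\Pi r_0,\ \ \eps^{-1}t\,\Pi[(DB)^{-1}r_t]+(t^2-1)v\Big)\in\mathcal H .
\]
Then $\mathcal Z_\eps=\mathcal Z_0+O(\eps)$, again with two derivatives, where
\[
\mathcal Z_0=\big(\nabla F-\beta,\ t_0(\nabla F-\beta)-v\big).
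\]
The function $\E\mathcal Z_0$ vanishes at $\theta_0$. Its differential there is
\[
\mathcal A(\dot\beta,\dot v)=\big(-\dot\beta,\ \lambda_1^{-1}K\dot v-2\ip{v_1}{\dot v}_\mu v_1-\dot v\big).
\]
This operator is injective because $\lambda_1>\lambda_2$. It is a compact perturbation of $-I$ on $\mathcal H$, hence invertible.

The average of $\mathcal Z_0$ depends only on the first two moments of $\nabla F$. Call an empirical law \emph{good} if these moments are within $\kappa$ of their true values, in $H^{k+1}$ and in the corresponding Hilbert--Schmidt norm. Here $\kappa$ is a small constant. Let $\bar\E$ denote expectation under the true law or under a good empirical law. If the ball, and then $\kappa$ and $\eps$, are small enough, the map $\theta\mapsto\theta-\mathcal A^{-1}\bar\E\mathcal Z_\eps(\theta)$ is a $\frac12$-contraction of the ball. So $\bar\E\mathcal Z_\eps$ has a unique zero $\bar\theta$ in the ball, and
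\begin{equation}\label{eq:zero}
\|\bar\theta-\theta\|_{\mathcal H}\le C\|\bar\E\mathcal Z_\eps(\theta)\|_{\mathcal H}\quad\text{for every $\theta$ in the ball.}
\end{equation}
In particular, $\|\bar\theta-\theta_0\|_{\mathcal H}\le C(\eps+\kappa)$, and the bound is $C\eps$ for the true law.

\emph{Step 3: global optimality.} Take $\theta=\bar\theta$. By (d), $V=\nabla\varphi\circ B$ and $r_s=\nabla u_s\circ(B+sV)$, where $\nabla\varphi$ and $\nabla u_s$ are $C\eps$-Lipschitz. Hence $\gamma_s=(B+sV)_\#\mu$ is a geodesic on $[-\tau,\tau]$, and $W_2(\mu_F,\gamma_s)=\|r_s\|_\mu$.

Let $\nu\in\Pro_2(\R^d)$, and choose $Y\in L^2(\mu;\R^d)$ so that $(B,B+Y)$ is the optimal coupling of $\gamma_0$ and $\nu$. Inequality \eqref{eq:stab} with $u=s\varphi$ gives $\|Y-sV\|_\mu\le(1+C\eps)W_2(\nu,\gamma_s)$. Now apply \eqref{eq:dual}, with $u=u_s$, to an optimal coupling of $\nu$ and $\mu_F$ and to the pair $(B+sV,B+sV+r_s)$. Here $e^*=0$ and $\|e\|\ge(1-C\eps)W_2(\nu,\gamma_s)$. Expanding $u_s(B+Y)$ around $B+sV$, we obtain, for every $F$ and $|s|\le\tau$,
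\begin{equation}\label{eq:growth}
W_2^2(\mu_F,\nu)\ge\|r_s\|_\mu^2-2\ip{r_s}{Y-sV}_\mu+(1-C\eps)\|Y-sV\|_\mu^2 .
\end{equation}

The first estimating equation says that $\bar r=\bar\E r_0$ is orthogonal to gradients. Since $\bar r\cdot dB$ is closed, $DB\,\bar r$ is a gradient. Thus $\ip{\bar r}{DB\,\bar r}_\mu=0$, and $\bar r=0$. Averaging \eqref{eq:growth} at $s=0$ shows that $\gamma_0$ is the unique barycenter.

Pairing the second equation with $v$ gives $\bar\E t^2=1$. That equation then says that $\bar\E[tr_t]$ is orthogonal to
\[
\mathcal T=\{(DB)^{-1}\nabla p:\ p\in H^1(U)\}.
\]
By Brenier's theorem, every geodesic through $\gamma_0$ can be written $\gamma'_s=(B+sV')_\#\mu$ with $V'\in\mathcal T$. Let $t'$ be its score and let $\Delta=t'V'-tV$. By \eqref{eq:growth},
\begin{equation}\label{eq:excess}
\Ri(\gamma')-\bar\E\|r_t\|_\mu^2\ge(1-C\eps)\,\bar\E\|\Delta\|_\mu^2-2\,\bar\E\ip{r_t}{\Delta}_\mu .
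\end{equation}

Let $t^\perp$ be the component of $t'$ orthogonal to $t$, and $V^\perp$ the component of $V'$ orthogonal to $V$. Norms of scores are now taken under $\bar\E$. Since $\ip{r_t}{V}_\mu=0$ and $\bar\E[tr_t]\perp\mathcal T$, we have $\bar\E\ip{r_t}{\Delta}_\mu=\bar\E[t^\perp\ip{r_t}{V^\perp}_\mu]$. By \eqref{eq:rs},
\[
\eps^{-1}r_t=\nabla(F-m-\xi\phi)+O(\eps+\kappa),\qquad\eps^{-1}V=\nabla\phi+O(\eps+\kappa).
\]
Fix $q$ with $\sqrt{\lambda_2/\lambda_1}<q<1$. For $\eps$ and $\kappa$ small, the Cauchy--Schwarz inequality gives
\[
\bar\E\ip{r_t}{\Delta}_\mu\le q\,\|V\|_\mu\|t^\perp\|\,\|V^\perp\|_\mu .
\]
Let $\alpha$ be the angle between $t'$ and $t$, let $\alpha'$ be the angle between $V'$ and $V$, and put $z=\|t'\|\,\|V'\|_\mu$. Then
\begin{align*}
\bar\E\|\Delta\|_\mu^2&=z^2+\|V\|_\mu^2-2z\|V\|_\mu\cos\alpha\cos\alpha'\\
&\ge2z\|V\|_\mu\sin\alpha\sin\alpha'=2\|V\|_\mu\|t^\perp\|\,\|V^\perp\|_\mu .
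\end{align*}
The right side of \eqref{eq:excess} is therefore at least $(1-q-C\eps)\bar\E\|\Delta\|_\mu^2$. Since $\Ri(\gamma)\le\bar\E\|r_t\|_\mu^2$, the geodesic $\gamma$ is a minimizer, and every minimizer has $\Delta=0$. This proves the first assertion, and the uniqueness in the second.

\emph{Step 4: fluctuations.} Let $\theta_\eps$ and $\hat\theta$ be the zeros for the true and the empirical law, and let $\E_J$ be the empirical mean. Hoeffding's inequality holds for bounded independent variables in a Hilbert space \cite{Pin}. It shows that the empirical law is good with probability at least $1-Ce^{-cJ}$. Applied to the bounded centered variables $\mathcal Z_\eps(\theta_\eps,F_j)$, together with \eqref{eq:zero}, it gives the second assertion.

On the good event, Taylor's formula gives
\[
0=\E_J\mathcal Z_\eps(\theta_\eps)+\E_JD\mathcal Z_\eps(\theta_\eps)\,(\hat\theta-\theta_\eps)+O(\|\hat\theta-\theta_\eps\|_{\mathcal H}^2).
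\]
The operator $D\mathcal Z_\eps(\theta_\eps,F)$ is a bounded continuous function of $F$, so it takes its values in a separable set. By the law of large numbers, $\E_JD\mathcal Z_\eps(\theta_\eps)$ converges in operator norm to $\mathcal A_\eps=\E D\mathcal Z_\eps(\theta_\eps)$. This limit equals $\mathcal A+O(\eps)$ and is invertible. Hence
\[
\sqrt J(\hat\theta-\theta_\eps)=-\mathcal A_\eps^{-1}\frac1{\sqrt J}\sum_{j=1}^J\mathcal Z_\eps(\theta_\eps,F_j)+o_\pr(1).
\]
The central limit theorem in $\mathcal H$, and the delta method for $\theta\mapsto(B,V)$, give the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Put $N=d(d+1)/2$. Let $\gamma$ be a normalized principal geodesic made of nondegenerate Gaussians, with scores $t_1,\dots,t_J$. It is centered, since subtracting its means would otherwise decrease $\Ri$. So $B\sim\mathcal N(0,S)$ and $V=AB$, where $S>0$, the matrix $A\ne0$ is symmetric, and $I+sA>0$ on $[a,b]$. The optimal map from $\gamma_{t_j}$ to $\mathcal N(0,\Sigma_j)$ is $I+R_j$ with $R_j$ symmetric. Thus
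\begin{equation}\label{eq:Sig}
\Sigma_j=(I+R_j)(I+t_jA)S(I+t_jA)(I+R_j).
\end{equation}
Theorem~\ref{th:local} gives $g=0$, that is,
\begin{equation}\label{eq:G1}
\sum_jR_j(I+t_jA)=0,\qquad\sum_jt_jR_j(I+t_jA)=0 .
\end{equation}
The geodesic can be prolonged slightly at both ends, so the optimality of each score gives
\begin{equation}\label{eq:G2}
\tr\big(R_j(I+t_jA)SA\big)=0,\qquad1\le j\le J.
\end{equation}

Fix $(S,A,t)$, and write $\sym$ for the symmetric part of a matrix. Equations \eqref{eq:G1} and \eqref{eq:G2} say that $(R_j)$ is orthogonal, respectively, to the spaces
\begin{align*}
\mathcal Q&=\big\{\big(\sym[(I+t_jA)(D_0+t_jD_1)]\big)_j:\ D_0,D_1\in\R^{d\times d}\big\},\\
\mathcal S&=\big\{\big(\alpha_j\sym[(I+t_jA)SA]\big)_j:\ \alpha\in\R^J\big\}.
\end{align*}
Evaluate these quadratic forms at an eigenvector of $A$ with a nonzero eigenvalue. This shows that $\dim\mathcal S=J$, and that $\alpha_j$ is an affine function of $t_j$ for every element of $\mathcal Q\cap\mathcal S$. Hence $\dim(\mathcal Q+\mathcal S)\ge\dim\mathcal Q+J-2$.

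If the scores take only two values, \eqref{eq:G1} says that the $R_j$ sum to zero over each of the two groups. Then $\dim\mathcal Q=2N$. Otherwise, the matrices $M_i=\sum_jt_j^iR_j$, $i=0,1,2$, range over all triples of symmetric matrices, and \eqref{eq:G1} is equivalent to
\[
M_2A=AM_2,\qquad M_1=-M_2A,\qquad M_0=M_2A^2 .
\]
Then $\dim\mathcal Q\ge2N$, with strict inequality unless $A$ is a multiple of $I$.

The space of solutions $(R_j)$ thus has dimension at most $JN-(2N+J-2)$. The inequality is strict unless $A$ is scalar or $t$ takes two values. The triples $(S,A,t)$ form a set of dimension $2N+J-2$. Since $d\ge2$ and $J\ge3$, the exceptional triples form a set of smaller dimension. The semialgebraic set of all solutions $(S,A,t,R)$ therefore has dimension less than $JN$. Its image under the polynomial map \eqref{eq:Sig} is Lebesgue-null.
\end{proof}

\begin{thebibliography}{99}
\small
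\bibitem{AC} M. Agueh and G. Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43 (2011).
\bibitem{BGKL} J. Bigot, R. Gouet, T. Klein and A. L\'opez. Geodesic PCA in the Wasserstein space by convex PCA. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
\bibitem{BLL} E. Boissard, T. Le Gouic and J.-M. Loubes. Distribution's template estimate with Wasserstein metrics. \emph{Bernoulli} 21 (2015). arXiv:1111.5927.
\bibitem{Caz} E. Cazelles, V. Seguy, J. Bigot, M. Cuturi and N. Papadakis. Geodesic PCA versus log-PCA of histograms in the Wasserstein space. \emph{SIAM J. Sci. Comput.} 40 (2018).
\bibitem{CMRS} S. Chewi, T. Maunu, P. Rigollet and A. Stromme. Gradient descent algorithms for Bures--Wasserstein barycenters. \emph{COLT} (2020).
\bibitem{CM} M. Costabel and A. McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.} 265 (2010).
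\bibitem{EM} D. Ebin and J. Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} 92 (1970).
\bibitem{Gig} N. Gigli. On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proc. Edinb. Math. Soc.} 54 (2011).
\bibitem{HMST} K. Hamm, C. Moosm\"uller, B. Schmitzer and M. Thorpe. Manifold learning in Wasserstein space. arXiv:2311.08549.
\bibitem{HS} T. Hastie and W. Stuetzle. Principal curves. \emph{J. Amer. Statist. Assoc.} 84 (1989).
\bibitem{HHM} S. Huckemann, T. Hotz and A. Munk. Intrinsic shape analysis: geodesic PCA for Riemannian manifolds modulo isometric Lie group actions. \emph{Statist. Sinica} 20 (2010).
\bibitem{KRG} A. Karimi, L. Ripani and T. Georgiou. Statistical learning in Wasserstein space. arXiv:2004.07875.
\bibitem{MBNW} T. Manole, S. Balakrishnan, J. Niles-Weed and L. Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52 (2024).
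\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994).
\bibitem{SC} V. Seguy and M. Cuturi. Principal geodesic analysis for probability measures under the optimal transport metric. \emph{NeurIPS} (2015).
\bibitem{St} E. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{VCLK} N. Vesseron, E. Cazelles, A. Le Brigant and T. Klein. On the Wasserstein geodesic principal component analysis of probability measures. \emph{ICLR} (2026). arXiv:2506.04480.
\bibitem{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{Wang} W. Wang, D. Slep\v{c}ev, S. Basu, J. Ozolek and G. Rohde. A linear optimal transportation framework for quantifying and visualizing variations in sets of images. \emph{Int. J. Comput. Vis.} 101 (2013).
\bibitem{XZKC} P. Xu, C. Zhu, Y.-H. Kim and X. Chen. Another look at log-PCA for probability measures: a dynamical formulation and statistical convergence. arXiv:2606.17196.
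\end{thebibliography}

\end{document}
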